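\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Tr}{Tr}

\title{The complexity of colouring Steiner and Kirkman systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A block design is {\em $\delta$-colourable} if its points can be coloured with $\delta$ colours so that every block receives at least two of them. Phelps and R\"odl showed in 1984 that it is NP-complete to decide whether a Steiner triple system is $14$-colourable. Their result leaves the complexity undetermined for $3\leq\delta\leq 13$.

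We prove that $\delta$-colourability of Steiner triple systems is NP-complete for every fixed $\delta\geq 3$. In fact it is NP-hard to distinguish the Kirkman triple systems that are $3$-colourable from those that are not $\delta$-colourable. We also treat every other block size. For $k\geq 3$ and $\delta\geq 2$, deciding whether a $(v,k,1)$-design is $\delta$-colourable is NP-complete provided that $(k,\delta)$ is neither $(3,2)$ nor $(4,2)$. The first exception is known to be trivial, and we solve the second in quasi-polynomial time.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $v$ {\em points} and let $\cB$ be a family of $k$-subsets of $V$, called {\em blocks}. The pair $(V,\cB)$ is a $(v,k,\lambda)$-BIBD ({\em balanced incomplete block design}) if any two points lie together in exactly $\lambda$ blocks, and a {\em partial} $(v,k,\lambda)$-BIBD if they lie together in at most $\lambda$ blocks. A $(v,3,1)$-BIBD is a {\em Steiner triple system}, or STS$(v)$. As in~\cite{BCDP}, we call a $(v,4,1)$-BIBD a {\em quadruple system}. A set of pairwise disjoint blocks is a {\em partial parallel class}, and it is a {\em parallel class} if it covers $V$. An STS$(v)$ whose blocks have been divided into parallel classes is a {\em Kirkman triple system}, or KTS$(v)$. One design is {\em embedded} in another if all of its points and blocks belong to the other.

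A {\em weak $\delta$-colouring} of a design, or of any hypergraph, assigns one of $\delta$ colours to each point and leaves no block monochromatic. A design $S$ with such a colouring is {\em $\delta$-colourable}, and the least possible $\delta$ is its {\em chromatic number} $\chi(S)$.

The values that $\chi(S)$ can take are well understood. An STS$(v)$ with $v\geq 7$ is never $2$-colourable~\cite{Rosa}, while de Brandes, Phelps and R\"odl~\cite{dBPR} found Steiner triple systems of each chromatic number $\delta\geq 3$. Horsley and Pike~\cite{HP} showed that, for $k\geq 3$ and $\delta\geq 2$ with $(k,\delta)\neq(3,2)$, there is a $(v,k,\lambda)$-BIBD with chromatic number $\delta$ for all large admissible $v$. More recently, Burgess, Cavenagh, Danziger and Pike~\cite{BCDP} constructed Kirkman triple systems of each chromatic number $\delta\geq 3$.

Less is known about computing $\chi(S)$. Colbourn, Colbourn, Phelps and R\"odl~\cite{CCPR} proved that $\delta$-colourability is NP-complete for partial Steiner triple systems when $\delta\geq 3$, and for block designs when $\delta\geq 9$. For Steiner triple systems themselves, Phelps and R\"odl~\cite{PR} proved that $14$-colourability is NP-complete. These results are listed in~\cite[Chapter~VII, Table~6.4]{Handbook} and again in the recent paper~\cite{BDDKLPY}, and we know of no improvement to them. In particular, the complexity of $3$-colouring a Steiner triple system appears to have remained open. We settle this problem, in a form that also covers Kirkman triple systems and approximate colouring.

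\begin{theorem}
\label{Thm-main1}
For each fixed $\delta\geq 3$, it is NP-hard to distinguish Kirkman triple systems with chromatic number $3$ from Kirkman triple systems with chromatic number greater than $\delta$. In particular, $\delta$-colourability is NP-complete for Kirkman triple systems and for Steiner triple systems.
\end{theorem}

The constructions that we use involve group divisible designs.

\begin{definition}
A {\em $k$-GDD of type $g^u$} has a point set that is partitioned into $u$ {\em groups} of size $g$, and blocks of size $k$. Two points from different groups lie in exactly one block, and two points from the same group lie in none.
\end{definition}

Our starting point is the method of~\cite[Section~5]{BCDP}. There, each block of a given design is padded with a new point, and the result is embedded in a design of larger block size. That design is then inflated with small coloured GDDs, chosen so that the original blocks reappear and no new block is monochromatic. As it stands, the method does not give a reduction. The GDDs are selected by consulting a colouring of the given design, which is exactly what a reduction does not have. The method also needs at least four colours, and it places no bound on the order of the embedding.

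We follow the same plan with ingredients that work for all $2$-colourings of the given design at once. With three colours there is little room to do this, since counting pairs shows that at most $v/3$ triples of a weakly $3$-coloured STS$(v)$ can receive all three colours. The ingredients are given in Section~\ref{small}. In Section~\ref{embedding} we assemble them into a Steiner triple system of polynomial order, and in Section~\ref{kirkman} we pass to a Kirkman triple system and prove Theorem~\ref{Thm-main1}. In Section~\ref{arbitrary} we apply the plan to larger blocks and obtain the following.

\begin{theorem}
\label{Thm-main2}
Fix $k\geq 4$, and let $c=3$ if $k=4$ and $c=2$ if $k\geq 5$. For each fixed $\delta\geq c$, it is NP-hard to distinguish $(v,k,1)$-{\rm BIBD}s that are $c$-colourable from those that are not $\delta$-colourable.
\end{theorem}

This leaves the $2$-colourability of quadruple systems, that is, the existence of a blocking set in such a system. In Section~\ref{quadruple} we use a bound on locally correctable codes to show that this case behaves differently.

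\begin{theorem}
\label{Thm-main3}
There is a deterministic algorithm that lists all weak $2$-colourings of a quadruple system of order $v$ in time $v^{O(\log v\log\log v)}$.
\end{theorem}

Together, the three theorems give a classification.

\begin{corollary}
\label{Cor-classification}
Fix $k\geq 3$ and $\delta\geq 2$. If $(k,\delta)\notin\{(3,2),(4,2)\}$, then $\delta$-colourability of $(v,k,1)$-{\rm BIBD}s is NP-complete. In the two remaining cases it is not NP-complete, unless every problem in NP can be solved in quasi-polynomial time.
\end{corollary}

Some questions that remain are collected in Section~\ref{conclusion}.

\section{Ingredients of small order}
\label{small}

We first need a way to describe many colourings simultaneously.

\begin{definition}
A {\em template} on a set $V$ is a map $\tau:V\to\{0,1,2,*\}$. A point $x$ is {\em free} if $\tau(x)=*$, and otherwise it has colour $\tau(x)$. A {\em completion} of $\tau$ is any colouring obtained by giving each free point one of the colours $0$ and $1$. A block is {\em safe} if it is not monochromatic in any completion.
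\end{definition}

A block is safe if it has two non-free points of different colours. It is also safe if it has a free point and a point of colour $2$. When we add colours, we regard them as elements of $\Z_3$.

Let $U=\{1,2,\ldots,9\}$, with the following template.
\[
\begin{array}{c|ccccccccc}
x&1&2&3&4&5&6&7&8&9\\ \hline
\tau(x)&*&*&*&1&1&2&0&2&2
\end{array}
\]
We use two copies of the KTS$(9)$ on $U$, which differ by the interchange of the points $3$ and $9$. Their parallel classes are the columns below.
\[
K^+:\quad
\begin{array}{cccc}
\{1,2,3\}&\{1,4,7\}&\{1,5,9\}&\{1,6,8\}\\
\{4,5,6\}&\{2,5,8\}&\{2,6,7\}&\{2,4,9\}\\
\{7,8,9\}&\{3,6,9\}&\{3,4,8\}&\{3,5,7\}
\end{array}
\]
\[
K^-:\quad
\begin{array}{cccc}
\{1,2,9\}&\{1,4,7\}&\{1,3,5\}&\{1,6,8\}\\
\{4,5,6\}&\{2,5,8\}&\{2,6,7\}&\{2,3,4\}\\
\{3,7,8\}&\{3,6,9\}&\{4,8,9\}&\{5,7,9\}
\end{array}
\]

\begin{lemma}
\label{Lemma-9}
Every block of $K^+$ other than $\{1,2,3\}$ is safe. If the point $3$ is given colour $0$, then every block of $K^-$ is safe.
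\end{lemma}

\begin{proof}
The blocks $\{1,6,8\}$ and $\{3,6,9\}$ of $K^+$, and the blocks $\{1,6,8\}$ and $\{1,2,9\}$ of $K^-$, each have a free point and a point of colour $2$. All other blocks in question have two non-free points of different colours.
\end{proof}

The colours on $U$ are unevenly distributed, which prevents us from using these systems directly. We therefore surround $U$ with thirty further points, so that the colour classes have equal size when the free points are coloured $0$. The Latin squares in the next proof play the part of the GDDs of type $4^3$ in~\cite[Lemma~5.4]{BCDP}.

\begin{lemma}
\label{Lemma-39}
There exist a set $U'\supset U$ of $39$ points, an extension of $\tau$ to $U'$, and a set $\cA$ of triples of $U'$ such that:
\begin{enumerate}
\item[a)] no pair of points of $U$ lies in a triple of $\cA$, and every other pair of points of $U'$ lies in exactly one;
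\item[b)] the only free points are $1$, $2$ and $3$, and the colours $0$, $1$ and $2$ occur on $10$, $13$ and $13$ points respectively;
\item[c)] every triple of $\cA$ is safe;
\item[d)] $\cA$ contains disjoint triples $T_1,T_2,T_3$, where $T_j$ consists of the point $j$, a point of colour $1$ and a point of colour $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U'=U\cup\{x_i\mid x\in U,\ i\in\Z_3\}\cup\{\infty_1,\infty_2,\infty_3\}$. Give $x_i$ colour $i$, give $\infty_1$ and $\infty_2$ colour $1$, and give $\infty_3$ colour $2$. Then (b) holds. We also write $x_\circ$ for the point $x\in U$ itself.

Put $R_2=\{1,2,3\}$, $R_0=\{4,5,6\}$ and $R_1=\{7,8,9\}$, and observe that no completion gives colour $j$ to a point of $R_j$. Consider the following Latin squares.
\[
\begin{array}{c|cccc}
\Lambda_2&\circ&0&1&2\\ \hline
\circ&\circ&1&0&2\\
0&1&2&\circ&0\\
1&0&\circ&2&1\\
2&2&0&1&\circ
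\end{array}
\qquad\qquad
\begin{array}{c|cccc}
\Lambda&\circ&0&1&2\\ \hline
\circ&\circ&1&0&2\\
0&0&2&1&\circ\\
1&2&0&\circ&1\\
2&1&\circ&2&0
\end{array}
\]
Obtain $\Lambda_0$ and $\Lambda_1$ from $\Lambda_2$ by adding $1$ and $2$ respectively, modulo $3$, to every row label, column label and entry other than $\circ$. Assign the square $\Lambda_j$ to the block $R_j$ of $K^+$, written in any order as $(x,y,z)$. Each other block of $K^+$ can be written as $(x,y,z)\in R_2\times R_0\times R_1$, and to it we assign $\Lambda$. For each block $(x,y,z)$ and each cell $(i,j)\neq(\circ,\circ)$ of its square, place $\{x_i,y_j,z_\ell\}$ in $\cA$, where $\ell$ is the entry in that cell.

Such a triple is safe if $(i,j,\ell)$ contains two different elements of $\Z_3$. For $\Lambda_2$ the exceptions are $(\circ,2,2)$, $(2,\circ,2)$ and $(2,2,\circ)$. These give safe triples because no point of $R_2$ can receive colour $2$. The same argument applies to $\Lambda_0$ and $\Lambda_1$. For $\Lambda$ the exceptions are $(\circ,2,2)$, $(0,\circ,0)$ and $(1,1,\circ)$. These give safe triples because $x\in R_2$, $y\in R_0$ and $z\in R_1$.

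Next, place $\{\infty_1,\infty_2,\infty_3\}$ in $\cA$, and for each $x\in U$ add the triples
\[
\begin{array}{lll}
\{\infty_1,x,x_2\},&\{\infty_2,x,x_0\},&\{\infty_3,x,x_1\},\\
\{\infty_1,x_0,x_1\},&\{\infty_2,x_1,x_2\},&\{\infty_3,x_0,x_2\},
\end{array}
\]
with $\infty_1$ and $\infty_2$ interchanged when $x=2$. Each of these has two points outside $U$ with different colours, so (c) holds.

The triples from the Latin squares cover exactly once each pair $\{x_i,y_j\}$ with $x\neq y$ and $(i,j)\neq(\circ,\circ)$. The later triples cover exactly once each remaining pair that is not contained in $U$. This proves (a). For (d), take $T_1=\{1,\infty_1,1_2\}$, $T_2=\{2,\infty_2,2_2\}$ and $T_3=\{3,3_1,\infty_3\}$.
\end{proof}

\section{Constructions via embeddings}
\label{embedding}

The aim of this section is to embed a partial Steiner triple system in a Steiner triple system all of whose new blocks are safe. We begin with an algorithmic version of the finite embedding theorems of Ganter~\cite{Ganter} and Quackenbush~\cite{Quackenbush}. The device of rearranging subspaces of a finite geometry is classical. We place the given points on a moment curve to keep the order polynomial.

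\begin{lemma}
\label{Lemma-embed}
Let $q$ be a fixed prime. Any partial $(n,q,1)$-{\rm BIBD} can be embedded, in time polynomial in $n$, in a $(u,q,1)$-{\rm BIBD} for which $u$ is a power of $q$.
\end{lemma}

\begin{proof}
Let $\F$ be a field of characteristic $q$ with $n\leq|\F|\leq qn$; one can be found by exhaustive search in polynomial time. Regard $M=\F^{2q-1}$ as an affine space over $\Z_q$. Its lines form a $(u,q,1)$-BIBD with $u\leq(qn)^{2q-1}$. Identify the $n$ given points with distinct points of the form $(\alpha,\alpha^2,\ldots,\alpha^{2q-1})$, where $\alpha\in\F$. By the Vandermonde determinant, any $2q$ or fewer of these are affinely independent over $\F$, and hence over $\Z_q$.

Write $\langle B\rangle$ for the affine span of $B$ over $\Z_q$. If $B$ and $B'$ are distinct given blocks, then $B\cup B'$ is affinely independent, and so $\langle B\rangle\cap\langle B'\rangle=\langle B\cap B'\rangle$ has at most one point. Thus no line lies in both spans. For each given block $B$, the lines within $\langle B\rangle$ form a BIBD on $\langle B\rangle$. Replace these lines by their images under a permutation of $\langle B\rangle$ that sends one of them to $B$. The replacements involve disjoint sets of lines and do not change which pairs are covered, so the result is the required design.
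\end{proof}

Away from the given blocks we inflate with the GDD of type $3^3$ in which the colours on each triple sum to $1$. This is the GDD used for the rainbow colourings in~\cite[Theorem~3.4]{BCDP}. A monochromatic triple has colour sum $0$, so a triple with sum $1$ does not become monochromatic when one of its colours is increased by $1$.

\begin{theorem}
\label{Thm-STS}
Given a partial Steiner triple system $H=(X,\cE)$, one can construct in polynomial time a set $M\supseteq X$ of odd size and Steiner triple systems $S$ and $S'$ on $M\times\Z_3$ with the following properties.
\begin{enumerate}
\item[a)] For each $e\in\cE$, the triple $e\times\{0\}$ is a block of $S$.
\item[b)] Every other block of $S$ is safe for the template in which the points of $X\times\{0\}$ are free and each other point $(m,i)$ has colour $i$.
\item[c)] The map $(m,i)\mapsto i$ is a weak $3$-colouring of $S'$.
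\item[d)] The blocks of $S$ and $S'$ are divided into partial parallel classes $\cP_1,\ldots,\cP_b$ and $\cP'_1,\ldots,\cP'_b$ respectively, where $\cP_t$ and $\cP'_t$ cover the same points for each $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\cE^+$ consist of the triples of $\cE$ and the pairs of $X$ that lie in no triple of $\cE$. Extend each $e\in\cE^+$ to a set $L_e$ of size $13$, using new points that are different for different $e$. The sets $L_e$ are the blocks of a partial BIBD with $\lambda=1$. By Lemma~\ref{Lemma-embed} we may embed it in a $(u,13,1)$-BIBD $(M,\cL)$, where $u$ is odd. Call a block of $\cL$ {\em ordinary} if it is not one of the $L_e$. Every pair of $X$ lies in some $L_e$, so an ordinary block contains at most one point of $X$. We form the blocks of $S$ and $S'$ in three steps.

First, place an STS$(13)$ on each ordinary block. For each of its triples $\{m,m',m''\}$, add to both systems the nine triples $\{(m,i),(m',j),(m'',\ell)\}$ with $i+j+\ell=1$.

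Second, for each $e\in\cE^+$ choose distinct points $m_1,m_2,m_3\in L_e$ such that $e=\{m_1,m_2,m_3\}$ or $e=\{m_1,m_2\}$. By parts (b) and (d) of Lemma~\ref{Lemma-39}, there is a bijection from $U'$ to $L_e\times\Z_3$ that sends each point of colour $i$ into $L_e\times\{i\}$ and, for $j\in\{1,2,3\}$, sends $j$ to $(m_j,0)$ and $T_j$ to $\{m_j\}\times\Z_3$. Add the image of $\cA$ to both systems. Add the image of $K^-$ to $S'$. Add to $S$ the image of $K^+$ if $|e|=3$, and the image of $K^-$ if $|e|=2$. A triple $\{m\}\times\Z_3$ with $m\in X$ arises from every $e$ that contains $m$, and we include it only once.

Third, add $\{m\}\times\Z_3$ to both systems for each $m\in M$ that lies in no $L_e$.

If $m\neq m'$, then the pair $\{(m,i),(m',j)\}$ is covered exactly once, by a triple arising from the block of $\cL$ through $m$ and $m'$. Now consider a pair within $\{m\}\times\Z_3$. If $m\in X$, or if $m$ lies in no $L_e$, then this pair is covered only by the block $\{m\}\times\Z_3$. Otherwise $m$ lies in exactly one $L_e$, and the pair is covered once by the STS$(39)$ on $L_e\times\Z_3$. Hence $S$ and $S'$ are Steiner triple systems.

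For $e\in\cE$, the block $\{1,2,3\}$ of $K^+$ is sent to $e\times\{0\}$, which gives (a). A triple from the first step has at most one free point, so its colour sum is $1$ or $2$ in every completion, and it is safe. The triples from the third step contain the colours $1$ and $2$. In the second step, note that $(m_3,0)$ is a non-free point of colour $0$ when $|e|=2$. So (b) follows from Lemmas~\ref{Lemma-9} and~\ref{Lemma-39}. The colouring in (c) is the completion in which every free point has colour $0$. Since $S'$ uses only $K^-$, the same lemmas give (c).

Finally, $S$ and $S'$ differ only within the images of $U$. For each such image, pair the four parallel classes of the KTS$(9)$ in $S$ with the four parallel classes of the KTS$(9)$ in $S'$. Let every other block form a partial parallel class by itself. This gives (d).
\end{proof}

\section{Kirkman triple systems}
\label{kirkman}

In this section we prove Theorem~\ref{Thm-main1}. To obtain parallel classes, we combine one copy of $S$ with many copies of $S'$ in a product with an affine space. It is a familiar idea that a product can be resolvable although one of its factors is not; see, for instance,~\cite{Rees}. The additional point here is that every triple joining different copies has colour sum $1$.

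\begin{theorem}
\label{Thm-KTS}
Any partial Steiner triple system $H$ can be embedded in polynomial time in a Kirkman triple system $K$ such that every weak $2$-colouring of $H$ extends to a weak $3$-colouring of $K$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{Thm-STS} to $H=(X,\cE)$, and put $V=M\times\Z_3$. Identify $M$ with a cyclic group. Then $V$ is an abelian group of odd order, and $\pi(m,i)=i$ defines a homomorphism from $V$ to $\Z_3$.

Let $d$ be the least positive integer with $3^{d-1}\geq b$, and let $W=\Z_3^d$. The affine lines of $W$, grouped by direction, form a KTS$(3^d)$. Call a line {\em steep} if the first coordinate is not constant on it. The steep lines make up $3^{d-1}$ of the parallel classes. For $a=(a_1,\ldots,a_d)\in W$, let $\gamma(a)=-a_1^2$. The values of $\gamma$ sum to $1$ on a steep line and to $0$ on any other line.

The point set of $K$ is $W\times V$. Place $S$ on $\{0\}\times V$, and place $S'$ on $\{a\}\times V$ for each $a\neq 0$. For each line of $W$, written in some order as $(a,a',a'')$, add the triples
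\begin{equation}
\label{cross}
\{(a,p),\ (a',p+2h),\ (a'',p+h+s)\},\qquad p,h\in V,
\end{equation}
where $s=(0,0)$ if the line is steep and $s=(0,1)$ otherwise. As $|V|$ is odd, any two points of~\eqref{cross} determine $p$ and $h$. Hence we have a Steiner triple system of polynomial order. It contains $H$, with $x\in X$ identified with $(0,(x,0))$.

We next find the parallel classes. For a parallel class $\cR$ of $W$ and a fixed $h\in V$, the triples~\eqref{cross} on the lines of $\cR$ form a parallel class of $K$. Keep all of these classes except those for which $\cR$ is steep and $h=0$. The triples in the excepted classes have the form $\{a,a',a''\}\times\{p\}$. For each $p\in V$ they provide $3^{d-1}$ partitions of $W\times\{p\}$, which we call the {\em spare classes} at $p$.

Let $V_t$ be the set covered by $\cP_t$. The copy of $\cP_t$ on $\{0\}\times V$ and the copies of $\cP'_t$ on the other sets $\{a\}\times V$ together partition $W\times V_t$. Complete them to a parallel class by adding an unused spare class at each $p\notin V_t$, and do this for $t=1,\ldots,b$. Every $p$ lies in exactly $r=(|V|-1)/2$ of the sets $V_t$, one for each block of $S$ through $p$. So exactly $b-r\leq 3^{d-1}$ spare classes at $p$ are used. The same number remain at every $p$, and we combine them into parallel classes by taking one at each $p$ at a time. Thus $K$ is a Kirkman triple system.

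Finally, let $\psi:X\to\{0,1\}$ be a weak $2$-colouring of $H$. Give $(a,p)$ the colour $\gamma(a)+\pi(p)$, and then add $\psi(x)$ to the colour of $(0,(x,0))$ for each $x\in X$. This colouring extends $\psi$. By parts (b) and (c) of Theorem~\ref{Thm-STS}, no block in a copy of $S$ or $S'$ is monochromatic. Before the values of $\psi$ are added, the colours on a triple~\eqref{cross} sum to
\[
\gamma(a)+\gamma(a')+\gamma(a'')+\pi(3p+3h+s)=1.
\]
The triple has at most one point in $\{0\}\times V$, so its final colour sum is $1$ or $2$. It is therefore not monochromatic.
\end{proof}

We now need a supply of partial designs that are hard to colour. This comes from two results in the literature.

\begin{theorem}[\cite{DRS}]
\label{Thm-DRS}
For each fixed $\delta\geq 2$, it is NP-hard to distinguish $3$-uniform hypergraphs that are $2$-colourable from those that are not $\delta$-colourable.
\end{theorem}

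\begin{theorem}[\cite{Kun}]
\label{Thm-Kun}
Fix $k$ and $\delta$. There is a deterministic polynomial-time algorithm that converts a $k$-uniform hypergraph $G$ into a partial $(n,k,1)$-{\rm BIBD} $H$ such that, for every $j\leq\delta$, $H$ is $j$-colourable if and only if $G$ is.
\end{theorem}

Theorem~\ref{Thm-Kun} is the case of Kun's algorithmic Sparse Incomparability Lemma in which there is one $k$-ary relation, the girth is required to exceed $2$, and the targets are the not-all-equal relations on at most $\delta$ elements.

\begin{corollary}
\label{Cor-partial}
For fixed $k\geq 3$ and $\delta\geq 2$, it is NP-hard to distinguish partial $(n,k,1)$-{\rm BIBD}s that are $2$-colourable from those that are not $\delta$-colourable.
\end{corollary}

\begin{proof}
Let $G_0$ be a $3$-uniform hypergraph. Form a $k$-uniform hypergraph $G$ by replacing each vertex with $k\delta$ copies, and each edge with all $k$-sets of copies of its vertices in which all three vertices are represented. A weak $2$-colouring of $G_0$ lifts to $G$. Conversely, given a weak $\delta$-colouring of $G$, assign to each vertex of $G_0$ a colour that occurs on at least $k$ of its copies. This is a weak $\delta$-colouring of $G_0$. Now apply Theorem~\ref{Thm-Kun} to $G$ and use Theorem~\ref{Thm-DRS}.
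\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-main1}]
Given a partial Steiner triple system $H$, construct $K$ as in Theorem~\ref{Thm-KTS}. If $H$ is $2$-colourable then $\chi(K)\leq 3$, and equality holds because $K$ has at least seven points. If $H$ is not $\delta$-colourable then neither is $K$. The hardness follows from Corollary~\ref{Cor-partial}. A proposed colouring can be checked in polynomial time, so $\delta$-colourability is in NP.
\end{proof}

\section{Designs with an arbitrary block size}
\label{arbitrary}

Our aim in this section is to prove Theorem~\ref{Thm-main2}. Throughout, $k\geq 4$ is fixed, $c=3$ if $k=4$, and $c=2$ if $k\geq 5$. Templates use only the colours $0,\ldots,c-1$. Our ingredients depend only on $k$, so it is enough to know that they exist. We use the following special cases of results of Horsley and Pike and of Lamken and Wilson.

\begin{lemma}[{\cite[Lemma~2.3]{HP}}]
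\label{Lemma-HP}
Let $k\geq 5$. For every sufficiently large multiple $t$ of $k$, there is a $k$-{\rm GDD} of type $(k-1)^t$ with two disjoint sets of points, each of which meets every block and contains exactly $\lfloor (k-1)/2\rfloor$ points of every group.
\end{lemma}

\begin{theorem}[\cite{LW}]
\label{Thm-LW}
Let $\Gamma$ be a digraph without loops or repeated arcs, whose arcs are labelled from a finite set so that every label occurs exactly $\mu\geq 1$ times. For all sufficiently large $q\equiv 1\pmod{\mu}$, the digraph on $q$ vertices that has one arc of each label from each vertex to each other vertex can be decomposed into label-preserving copies of $\Gamma$.
\end{theorem}

We translate Theorem~\ref{Thm-LW} into the language of GDDs in the usual way. Let $I$ be a finite set, and give each tuple $t\in I^k$ a non-negative rational weight $w(t)$. Define the {\em load} on $(i,j)\in I^2$ to be
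\[
\sum_{t\in I^k} w(t)\,\bigl|\{(\alpha,\beta)\mid \alpha\neq\beta,\ t_\alpha=i,\ t_\beta=j\}\bigr|.
\]
Note that $(i,j)$ and $(j,i)$ have the same load. The {\em pattern} of a block on the point set $\Z_q\times I$ is the tuple of its second coordinates, taken up to order.

\begin{corollary}
\label{Cor-LW}
Suppose that every element of $I^2$ has load $1$. Then for some prime $q$ there is a $k$-{\rm GDD} on $\Z_q\times I$, with groups $\{a\}\times I$, in which the patterns that occur are precisely the tuples of positive weight.
\end{corollary}

\begin{proof}
Let $\mu$ be a common denominator of the weights. For each tuple $t$, take $\mu w(t)$ complete digraphs on $\{1,\ldots,k\}$ in which the arc from $\alpha$ to $\beta$ has label $(t_\alpha,t_\beta)$. Let $\Gamma$ be the disjoint union of all these digraphs. Every label in $I^2$ occurs $\mu$ times in $\Gamma$, and by Dirichlet's theorem we may apply Theorem~\ref{Thm-LW} with $q$ prime and vertex set $\Z_q$. Whenever a component belonging to $t$ is placed on the vertices $a_1,\ldots,a_k$, form the block $\{(a_1,t_1),\ldots,(a_k,t_k)\}$. For $a\neq a'$, this block contains $(a,i)$ and $(a',j)$ exactly when the component uses the arc from $a$ to $a'$ with label $(i,j)$. Hence the blocks form the required GDD.
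\end{proof}

The first ingredient is a design with which to fill the groups.

\begin{lemma}
\label{Lemma-fill}
For arbitrarily large $g$, there is a $(g,k,1)$-{\rm BIBD} with a template such that exactly one point is free, the $c$ colour classes have equal size, and every block is safe.
\end{lemma}

\begin{proof}
If $k\geq 5$, take the GDD of Lemma~\ref{Lemma-HP} with $t$ even. Enlarge the two sets to a partition of its points into two colour classes of equal size. Adjoin a free point $\infty$, and make the union of each group with $\{\infty\}$ into a block. Every block then contains both colours.

If $k=4$, take a quadruple system on a set $Y$; such systems exist whenever $|Y|\equiv 1$ or $4\pmod{12}$~\cite{Hanani}. Use the point set $(Y\times\Z_3)\cup\{\infty\}$, where $\infty$ is free and $(y,i)$ has colour $i$. Replace each block $\{y_1,y_2,y_3,y_4\}$ by the nine blocks
\[
\{(y_1,i),\ (y_2,j),\ (y_3,1-i-j),\ (y_4,i-j)\},\qquad i,j\in\Z_3,
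\]
which form a $4$-GDD of type $3^4$. They are safe because the first three colours sum to $1$. The safe blocks $(\{y\}\times\Z_3)\cup\{\infty\}$, for $y\in Y$, complete the design.
\end{proof}

The next lemma supplies the counterparts of $K^-$ and $K^+$.

\begin{lemma}
\label{Lemma-GDDs}
Let $I$ be the point set of a sufficiently large design from Lemma~\ref{Lemma-fill}, with template $\tau$ and free point $\infty$. For some prime $q$ there are $k$-{\rm GDD}s $G^-$ and $G^+$ on $\Z_q\times I$, with groups $\{a\}\times I$, such that for the template $(a,i)\mapsto\tau(i)$:
\begin{enumerate}
\item[a)] every block of $G^-$ is safe;
\item[b)] one block of $G^+$ consists of $k$ free points, and every other block of $G^+$ is safe.
\end{enumerate}
\end{lemma}

\begin{proof}
Let each colour class in $I$ have $h+1$ points. For each colour $j$, choose a point $p_j$ of that colour and let $C_j$ be the set of the other $h$. Put $C=C_0\cup\cdots\cup C_{c-1}$ and $F=\{\infty,p_0,\ldots,p_{c-1}\}$. Call a tuple {\em split} if it has entries in two different sets $C_j$, and let
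\[
t^*=(p_0,p_0,p_1,\ldots,p_1)\in I^k.
\]
We shall find weights for which every load is $1$, the tuple $t^*$ has positive weight, and every other tuple of positive weight is split. The implied constants below depend only on $k$.

A {\em shape} is a $k$-tuple each of whose entries is a point of $F$ or a colour. A shape determines a random tuple in $I^k$ as follows. Choose a uniformly random permutation $\sigma$ of the colours, and then replace each occurrence of a colour $j$, independently, by a uniformly random point of $C_{\sigma(j)}$. To {\em spread} an amount $w$ over a shape is to increase the weight of each tuple by $w$ times its probability. The load that this contributes is constant on each of the sets
\[
J_f=(\{f\}\times C)\cup(C\times\{f\})\quad (f\in F),\qquad
E=\bigcup_j\,(C_j\times C_j),\qquad N=C^2\setminus E.
\]
It therefore suffices to make the load on each element of $F^2$ equal to $1$, and the total load on each of these sets equal to its size.

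First give $t^*$ the weight $1/k^2$. This places a load of less than $1$ on each element of $F^2$, and no load elsewhere. Next, for each unordered pair $f,f'\in F$, including those with $f=f'$, spread over $(f,f',0,1,\ldots,1)$ the amount that raises the load on $(f,f')$ to $1$. This amount is at most $1$, and the tuples involved are split because $k\geq 4$. The total load on $J_f$ is now $O(1)$, whereas $|J_f|=2ch$. For each $f\in F$, make up the difference by spreading an amount $O(h)$ over $(f,0,1,\ldots,1)$. This does not affect $F^2$.

The loads still required on $E$ and $N$ are $ch^2-O(h)$ and $c(c-1)h^2-O(h)$ respectively. So the proportion required on $E$ tends to $1/c$ as $h$ grows. The shape $(0,1,\ldots,1)$ places a proportion $(k-2)/k>1/c$ of its load on $E$. A shape consisting only of colours, used as equally as possible, places a proportion less than $1/c$ on $E$. Indeed, this proportion is $1/6$ when $k=4$, and is $1-2\lfloor k^2/4\rfloor/(k(k-1))<1/2$ when $k\geq 5$. Hence, for large $h$, spreading suitable positive rational amounts over these two shapes supplies exactly the required loads.

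Let $G^-$ be the GDD now given by Corollary~\ref{Cor-LW}. The pattern of each block is split or is $t^*$, so (a) holds. Choose a block $B^*$ with pattern $t^*$. Obtain $G^+$ from $G^-$ by interchanging, in all blocks, each point $(a,i)\in B^*$ with the point $(a,\infty)$ of the same group. Then $B^*$ becomes a block of free points. No point of $\Z_q\times C$ is moved, so a split pattern remains split. Any other block with pattern $t^*$ has no free point and meets $B^*$ in at most one point, so at most one of its points is replaced. Since $p_0$ and $p_1$ each occur at least twice in $t^*$, the block still contains the colours $0$ and $1$. This proves (b).
\end{proof}

\begin{theorem}
\label{Thm-BIBD}
Any partial $(n,k,1)$-{\rm BIBD} $H$ can be embedded in polynomial time in a $(v,k,1)$-{\rm BIBD} $S$ such that every weak $2$-colouring of $H$ extends to a weak $c$-colouring of $S$.
\end{theorem}

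\begin{proof}
Fix $I$, $q$, $G^-$ and $G^+$ as in Lemma~\ref{Lemma-GDDs}, and note that $q\geq k$. Extend each block $e$ of $H$ to a set $L_e$ of size $q$, using different new points for different blocks. By Lemma~\ref{Lemma-embed}, the resulting partial design embeds in a $(u,q,1)$-BIBD $(M,\cL)$.

The point set of $S$ is $M\times I$. Place the design of Lemma~\ref{Lemma-fill} on $\{m\}\times I$ for each $m\in M$. For each $L\in\cL$, use a bijection from $\Z_q$ to $L$ to place a GDD on $L\times I$. If $L=L_e$, use $G^+$, and choose the bijection so that its block of free points becomes $e\times\{\infty\}$. Otherwise use $G^-$. The result is a BIBD that contains $H$, with each point $x$ identified with $(x,\infty)$. For the template $(m,i)\mapsto\tau(i)$, the points of $H$ are free and all blocks outside $H$ are safe. So any completion that restricts to a weak $2$-colouring of $H$ is a weak $c$-colouring of $S$.
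\end{proof}

If $H$ is not $\delta$-colourable, then neither is $S$. Theorem~\ref{Thm-main2} therefore follows from Theorem~\ref{Thm-BIBD} and Corollary~\ref{Cor-partial}.

\section{\boldmath{$2$}-colourings of quadruple systems}
\label{quadruple}

We now prove Theorem~\ref{Thm-main3}. Regard a weak $2$-colouring of a quadruple system $(V,\cB)$ as a map $\phi:V\to\Z_2$. Call a block {\em odd} or {\em even} according as its colours sum to $1$ or $0$. A standard count shows that almost all blocks are odd.

\begin{lemma}
\label{Lemma-even}
A weak $2$-colouring of a quadruple system of order $v$ has at most $v/4$ even blocks.
\end{lemma}

\begin{proof}
An odd block contains three pairs of differently coloured points. An even block has two points of each colour, and so contains four such pairs. There are $v(v-1)/12$ blocks and at most $v^2/4$ such pairs in all. Hence the number of even blocks is at most $v^2/4-v(v-1)/4=v/4$.
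\end{proof}

Thus $\phi$ nearly satisfies a known system of linear equations. To bound the number of candidates we use locally correctable codes. The first polylogarithmic bound on the dimension of linear $3$-query codes of this kind is due to Kothari and Manohar~\cite{KM1}, who also studied the codes that arise from quadruple systems~\cite{KM2}. We need the following bound of Alrabiah and Guruswami, stated here in combinatorial form.

\begin{theorem}[\cite{AG}]
\label{Thm-AG}
Fix $\eta>0$. Let $Y$ be a set of size $n$ and let $C$ be a subspace of $\Z_2^Y$. Suppose that for each $x\in Y$ there are at least $\eta n$ disjoint triples $T\subseteq Y$ such that $f(x)=\sum_{y\in T}f(y)$ for all $f\in C$. Then $\dim C=O(\log^2 n\log\log n)$.
\end{theorem}

We shall have to discard some blocks before applying Theorem~\ref{Thm-AG}. The next lemma shows that its hypothesis survives on most of the points.

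\begin{lemma}
\label{Lemma-core}
Let $(V,\cB)$ be a quadruple system of order $v\geq 20$, and let $\cD\subseteq\cB$ with $|\cD|<v^2/200$. One can find in polynomial time a set $Y\subseteq V$, with $|V\setminus Y|<v/20$, such that each point of $Y$ lies in at least $v/6$ blocks of $\cB\setminus\cD$ that are contained in $Y$.
\end{lemma}

\begin{proof}
Start with $Y=V$, and repeatedly delete a point that fails the condition. Suppose that $x$ is deleted when fewer than $v/20$ points have been deleted before it. At that moment, at least $(v-1)/3-v/20$ blocks through $x$ are contained in $Y$, and fewer than $v/6$ of these are outside $\cD$. So more than $7v/60-1/3\geq v/10$ of them belong to $\cD$. None of these is contained in $Y$ after the deletion, so none is counted again later. Since $|\cD|<v^2/200$, the process stops after fewer than $v/20$ deletions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm-main3}]
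We may assume that $v\geq 20$. Identify each block with its incidence vector in $\Z_2^V$, and let $t=\lceil v/200\rceil$. For $i=1,\ldots,t$ in turn, put $\cD_i=\cB_1\cup\cdots\cup\cB_{i-1}$ and choose a maximal linearly independent subset $\cB_i$ of $\cB\setminus\cD_i$. Then $|\cB_i|\leq v$, and so $|\cD_i|<v^2/200$. Let $Y_i$ be the set obtained from $\cD_i$ by Lemma~\ref{Lemma-core}.

Let $\phi$ be any weak $2$-colouring. The sets $\cB_i$ are disjoint, so by Lemma~\ref{Lemma-even} one of them contains at most $v/(4t)\leq 50$ even blocks. The algorithm tries every index $i$ and every subset $\cE\subseteq\cB_i$ with $|\cE|\leq 50$. There are polynomially many choices, and for at least one of them $\phi$ satisfies
\begin{equation}
\label{system}
\sum_{x\in B}\phi(x)=
\begin{cases}
0&\text{if } B\in\cE,\\
1&\text{if } B\in\cB_i\setminus\cE.
\end{cases}
\end{equation}

The solutions of~\eqref{system} form a coset of the space of maps $f:V\to\Z_2$ that sum to zero on every block of $\cB_i$. By the maximality of $\cB_i$, these maps sum to zero on every block of $\cB\setminus\cD_i$. The blocks through a point are otherwise disjoint, so the restrictions of these maps to $Y_i$ satisfy the hypothesis of Theorem~\ref{Thm-AG} with $\eta=1/6$. Hence the solutions of~\eqref{system} have $2^{O(\log^2v\log\log v)}$ distinct restrictions to $Y_i$. The algorithm lists these restrictions by linear algebra, and one of them is the restriction of $\phi$.

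It remains to recover $\phi$ from this restriction. Each $x\notin Y_i$ lies in at least $(v-1)/3-v/20>v/4$ blocks whose other three points are in $Y_i$. Give $x$ a colour that makes at least half of these blocks odd. If this colour is not $\phi(x)$, then more than $v/8$ of these blocks are even under $\phi$. Different points $x$ use disjoint sets of blocks, so by Lemma~\ref{Lemma-even} at most one point is given the wrong colour. The algorithm tests the colouring obtained and each colouring that differs from it at one point, and records those that are weak. Thus $\phi$ is recorded, and the total time is $v^{O(\log v\log\log v)}$.
\end{proof}

Apart from the factor $\log\log v$, the exponent in Theorem~\ref{Thm-main3} cannot be reduced, because the list may have length $v^{\Omega(\log v)}$. The following example rests on quadratic Reed--Muller codes, which also show that Theorem~\ref{Thm-AG} is nearly sharp~\cite{AG}.

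\begin{example}
\label{Ex-many}
Let $\F_4=\{0,1,\omega,\omega^2\}$ and $\Tr(y)=y+y^2$. Put $\varepsilon_0=\omega$, and $\varepsilon_t=0$ for $t\neq 0$. We define a quadruple system of order $4^{n+1}$ on $\F_4^n\times\F_4$. Take the blocks $\{x\}\times\F_4$. For each affine line of $\F_4^n$, choose a parametrisation $\{x+td\mid t\in\F_4\}$ and take the blocks
\[
\{(x+td,\ a+bt+\varepsilon_t)\mid t\in\F_4\},\qquad a,b\in\F_4.
\]
Given $Q(x)=\sum_{i<j}\alpha_{ij}x_ix_j$ with coefficients in $\F_4$, colour $(x,y)$ with $\Tr(y+Q(x))$. Each block $\{x\}\times\F_4$ receives both colours. A polynomial in $t$ of degree at most $2$ sums to zero over $\F_4$, so the colours on every other block sum to $\Tr(\omega)=1$. Thus the colouring is weak. Its values at points with $x_i=\beta$, $x_j=1$ and all other coordinates zero are $\Tr(\beta\alpha_{ij})$, and these determine $\alpha_{ij}$. So the system has at least $2^{n(n-1)}$ weak $2$-colourings.
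\end{example}

\section{Conclusion}
\label{conclusion}

Theorem~\ref{Thm-main1} determines the complexity of $\delta$-colouring Steiner and Kirkman triple systems for every $\delta\geq 3$. Corollary~\ref{Cor-classification} identifies the NP-complete cases for all block sizes, on the assumption that NP is not contained in quasi-polynomial time. Repeating each block $\lambda$ times transfers our hardness results to $(v,k,\lambda)$-BIBDs for every fixed $\lambda$.

By Example~\ref{Ex-many}, the weak $2$-colourings of a quadruple system cannot always be listed in polynomial time. This does not rule out a faster way of deciding whether there is one.

\begin{question}
Can $2$-colourability of quadruple systems be decided in polynomial time?
\end{question}

The designs of Section~\ref{arbitrary} need not be resolvable, and the product in Theorem~\ref{Thm-KTS} relies on arithmetic that is special to triples.

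\begin{question}
Does Theorem~\ref{Thm-main2} remain true for resolvable $(v,k,1)$-{\rm BIBD}s?
\end{question}

Finally, Theorem~\ref{Thm-KTS} extends the $2$-colourings of a partial system, which is all that our reductions require. We do not know whether $3$-colourability can be preserved in the same way.

\begin{question}
Is there a polynomial-time algorithm that embeds any partial Steiner triple system $H$ in a Steiner triple system with chromatic number $\max\{3,\chi(H)\}$?
\end{question}

\end{document}
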